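\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{corollary}[proposition]{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{L^1_{\mathrm{loc}}}

\begin{document}

\title{Disclosing in patches to a well-informed market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the disclosure model of \cite{dye} when the market has Gaussian information of its own, either public or aggregated by the price. The usual cutoff equilibrium is known to be liable to break down when this information is precise, and what replaces it has remained open. We show that an equilibrium always exists and that, in every equilibrium, the manager discloses on finitely many intervals. We locate, up to constant factors, the precision below which the equilibrium is a unique cutoff and above which no cutoff equilibrium exists. As precision grows further, the number of intervals diverges, yet all equilibria converge to one explicit rule. Under this rule the manager discloses more often than she would to a market with no information.
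\end{abstract}

\section{Introduction}

Much of the theory of corporate disclosure rests on one prediction, due to \cite{dye} and \cite{jk}. If investors do not know whether a manager is informed, she discloses the news above some cutoff and withholds the rest. In the model behind this prediction, investors learn about the firm from the manager alone. Actual investors also read analysts' reports, watch other firms and trade on their own research. Does a manager who faces such a market still use a cutoff?

One may expect that she does, since better news is more rewarding to disclose. But better news also makes silence more rewarding, because the market's own information will probably be favorable. \cite{bms} study this trade-off in a market of privately informed traders. They give conditions for a cutoff equilibrium, and they point out that it may break down when traders are sufficiently well informed.\footnote{See in particular the abstract of the February 2021 version of their paper.} To our knowledge, it has not been established whether any equilibrium exists in that case, or what it looks like. The same gap is present when the market just observes a normally distributed public signal.

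We answer these questions with the help of an idea that \cite{apv} develop for a different game, in which a trader may share information with her competitors. Their trader reveals a bounded interval of news and conceals what lies on both sides of it. To pin this interval down, they do not bound the slope of the listeners' inference everywhere. They shift the interval starting from an equilibrium, use the equilibrium condition at the marginal type to sign the effect, and obtain single crossing. Both the pattern and the method carry over to our problem. The method tells us how long the cutoff survives, and the pattern is what takes its place.

We first show that an equilibrium exists for all parameter values, and that every equilibrium is pure and has finitely many disclosure intervals (Proposition \ref{p:exist}). We then find an index of the parameters that separates two regimes, up to constant factors (Proposition \ref{p:frontier}). In the first, the equilibrium is a cutoff and is unique among all strategies. In the second, \textit{every} equilibrium has a bounded disclosure interval, with both worse and better news concealed. Any outside information, however poor, puts the market in the second regime if the manager is sufficiently likely to be informed.

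Our main result describes all equilibria when outside information is precise (Proposition \ref{p:limit}). Over a band of moderately bad news, disclosure and silence alternate ever more rapidly, on a scale finer than the market can resolve. The local frequency of disclosure converges to a limit that is the same for all equilibria and has a closed form. Comparing it with the classical cutoff, we find that precise outside information always raises the probability of disclosure (Corollary \ref{c:more}). We do not determine whether the equilibrium is exactly unique in the second regime.

\subsection*{Related Literature}

The closest paper is \cite{bms}. We use their market, with costless disclosure, and their pricing rule, which follows \cite{bd}. The fact that at most one cutoff can be an equilibrium is also theirs. Cutoff equilibria have been obtained under other kinds of outside information: a signal that is perfect when it arrives \citep{fgk}, a signal that is either the truth or pure noise \citep{lmw}, and the reports of other senders about a binary state \citep{kls}. \cite{gks} give sufficient conditions for cutoffs in a dynamic model. Non-monotone disclosure has been found for other reasons. In \cite{cv}, as in \cite{apv}, the listener is a competitor. In \cite{ht} and \cite{qw}, the best types stay silent and rely on outside information. In our model the manager always wants a higher price, disclosure is free, and the best types always disclose.

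Several of our tools come from elsewhere. The bound in Lemma \ref{l:gain} is the minimum principle of \cite{adk}. The use of analyticity to obtain finiteness, and of complex analysis to count zeros, follows work on Gaussian channels by \cite{smith} and \cite{dytso}. Testing an equilibrium against a fixed candidate, as we do in Lemma \ref{l:identity}, is in the spirit of \cite{minty}.

Section \ref{s:model} describes the game. Section \ref{s:analysis} proves existence and delimits the cutoff regime. Section \ref{s:precise} treats precise outside information, and Section \ref{s:conclusion} closes with the questions that remain. All proofs are in the Appendix.

\section{The Model}\label{s:model}

A firm has a standard normal value $v$. Its manager may disclose $v$, after which its shares are traded. We describe the later stage first.

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $\varphi_\lambda$ for the centered normal density with standard deviation $\lambda$. Convolution is denoted by $*$, and $\xi$ is a standard normal variable independent of $v$.

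\subsection{The trading stage}

If $v$ has been disclosed, the price is $v$. Otherwise, let $w(v)>0$ be the conjectured probability of silence when the value is $v$. The price then depends on a statistic $s=v+\sigma\xi$, with $\sigma>0$, through
\begin{equation}\label{e:price}
P(s)=\frac{\int v\,w(v)\varphi(v)e^{-\tau(s-v)^2/2}\,dv}{\int w(v)\varphi(v)e^{-\tau(s-v)^2/2}\,dv},
\qquad \tau=\frac1{\sigma^2}+\frac{\nu}{\sigma},
\end{equation}
where $\nu\ge0$ is a parameter. This formula covers two markets.

\textit{Public signal} ($\nu=0$). Competitive risk-neutral investors observe $s$, and \eqref{e:price} is Bayes' rule.

\textit{Informed traders} ($\nu>0$). There is a unit mass of investors with constant absolute risk aversion equal to one. Investor $i$ observes $v+\varepsilon_i$, where the errors are independent, centered and normal with precision $\beta$. Noise traders buy $u\sim N(0,\nu^2)$, and the net supply is zero. Suppose that the price reveals $s=v+u/\beta$, so that $\sigma=\nu/\beta$ and $\tau=\sigma^{-2}+\beta$. Put
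\[
Z(y)=\log\int w(v)\varphi(v)e^{yv-\tau v^2/2}\,dv,\qquad y_i=\beta(v+\varepsilon_i)+s/\sigma^2 .
\]
Investor $i$ chooses her demand $x$ to minimize $xP+Z(y_i-x)$, which gives $x=y_i-(Z')^{-1}(P)$. Market clearing then yields $P=Z'(\tau s)$. This is \eqref{e:price}, and it does reveal $s$ because $Z$ is strictly convex. Like \cite{bms}, we take this to be the outcome of the trading stage.

\subsection{The disclosure stage}

The manager learns $v$ with probability $p\in(0,1)$, independently of everything else. With probability $q=1-p$ she learns nothing and must stay silent. An informed manager either discloses $v$ or stays silent, before $s$ is realized, so as to maximize the expected price.

A strategy is a measurable function $d:\R\to[0,1]$ giving the probability that she discloses $v$. It induces $w=1-pd$, and hence a price function $P$. The \textit{gain from silence} of type $v$ is
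\[
\Gamma(v)=\E\,P(v+\sigma\xi)-v .
\]

\begin{definition}
A strategy $d$ is an equilibrium if $d(v)=0$ whenever $\Gamma(v)>0$ and $d(v)=1$ whenever $\Gamma(v)<0$. It is a cutoff equilibrium if, in addition, $d=\mathbf 1_{(t,\infty)}$ for some $t\in\R$.
\end{definition}

We identify strategies that agree almost everywhere. A \textit{disclosure interval} is a maximal nonempty open interval on which $d=1$ almost everywhere.

\section{Analysis of the Model}\label{s:analysis}

Subsection \ref{ss:gain} computes the gain from silence. Subsection \ref{ss:exist} uses it to establish existence, and Subsection \ref{ss:cutoff} determines when disclosure follows a cutoff.

\subsection{The gain from silence}\label{ss:gain}

Let $\psi(z)=\E(\xi-z)^+=\varphi(z)-z\bar\Phi(z)$, and let $B>0$ be the unique solution of
\begin{equation}\label{e:B}
p\,\psi(B)=qB .
\end{equation}
Then $-B$ is the classical cutoff, which applies when there is no outside information. We also set
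\[
\Lambda=\log\frac1q,\qquad \alpha=\frac{\tau}{1+\tau},\qquad \rho=\frac1{\sqrt{1+\tau}} .
\]
Given a strategy, define
\[
W=w*\varphi_\rho,\qquad \ell(s)=\log W(\alpha s),\qquad L=\ell*\varphi_\sigma,\qquad U(v)=L(v)-\frac{\alpha v^2}{2}.
\]
Since $q\le w\le1$, both $\ell$ and $L$ take values in $[-\Lambda,0]$.

\begin{lemma}\label{l:gain}
For every strategy, $P(s)=\alpha s+\ell'(s)/\tau$ and $\Gamma=U'/\tau$. Moreover,
\begin{equation}\label{e:bound}
|P(s)-\alpha s|\le\rho B\qquad\text{and}\qquad|\Gamma(v)+\rho^2v|\le\rho B .
\end{equation}
\end{lemma}

Up to a constant, $U$ is a smoothed logarithm of $w\varphi$, the density of silent firms. A manager therefore wants to be silent where this density is rising, since the firms she may be confused with are then better than her own. She wants to disclose where it is falling.

\subsection{Existence and form of equilibrium}\label{ss:exist}

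\begin{proposition}\label{p:exist}
An equilibrium exists for all $p$, $\sigma$ and $\nu$. In every equilibrium only finitely many types are indifferent, all types below $-B/\rho$ are silent, and all types above $B/\rho$ disclose. In particular, every equilibrium is pure and has finitely many disclosure intervals.
\end{proposition}

The failure of a cutoff thus cannot be repaired by randomization. An equilibrium that is not a cutoff must contain a bounded disclosure interval with silence on both sides.

\subsection{When is disclosure a cutoff rule?}\label{ss:cutoff}

The answer is governed by the index
\[
I=\frac{B}{\rho\sigma}=\frac{B\sqrt{1+\tau}}{\sigma},
\]
which increases with $p$ and with the precision $\sigma^{-2}$.

\begin{proposition}[the range of the cutoff equilibrium]\label{p:frontier}
There are constants $c,C>0$, depending only on $\nu$, such that the following hold for all $p$ and $\sigma$.
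\begin{enumerate}
\item[(a)] If $I\le1$, or if $I^2\le c\log(2+B)$, the equilibrium is unique and is a cutoff equilibrium.
\item[(b)] If $I^2\ge C\log(2+B)$, there is no cutoff equilibrium. Hence every equilibrium has a bounded disclosure interval.
\end{enumerate}
\end{proposition}

By \eqref{e:B}, $B$ is of order $p$ as $p\to0$, and $B^2/\Lambda\to2$ as $p\to1$. The critical precision $\sigma^{-2}$ is therefore of order $1/p$ in the first limit and of order $(\log\Lambda)/\Lambda$ in the second. In particular, for any fixed $\sigma$ there is no cutoff equilibrium once $p$ is close enough to one.

When $I\le1$, the gain from silence is decreasing for every strategy. Beyond that point we follow \cite{apv} and examine its slope only at an equilibrium. The indifference of the lowest marginal type forces the price she expects after silence to be concentrated near her value, and this yields single crossing over the wider range in (a).

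To understand (b), consider a manager whose value is halfway between a candidate cutoff and the prior mean. If outside information tells her apart from the types below the cutoff, investors attribute her silence to ignorance. They then shade their signal toward the prior mean, which lies above her value. She therefore prefers to stay silent.

\section{Precise outside information}\label{s:precise}

We now fix $p$ and $\nu$ and let $\sigma\to0$. In the market with informed traders, this means that their private signals become precise. If the market knew $v$ exactly, every strategy would be an equilibrium, so it is not evident that the limit makes any prediction.

Lemma \ref{l:gain} suggests a candidate. The density of silent firms, $m=w\varphi$, lies between $q\varphi$ and $\varphi$. In the limit it should rise only along the upper bound and fall only along the lower one. It should thus cross from one bound to the other along a horizontal line, at height $q\varphi(0)$. With $T=\sqrt{2\Lambda}$, this corresponds to the strategy
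\begin{equation}\label{e:dstar}
d^*(v)=
\begin{cases}
0 & \text{if } v\le -T,\\[2pt]
\dfrac{1-(1-p)e^{v^2/2}}{p} & \text{if } -T<v<0,\\[6pt]
1 & \text{if } v\ge0 .
\end{cases}
\end{equation}
Write $w^*=1-pd^*$ and $m^*=w^*\varphi$. The following identity measures how far any equilibrium is from this candidate.

\begin{lemma}\label{l:identity}
In every equilibrium,
\begin{equation}\label{e:identity}
\int|U'|\,|m-m^*|+\int|L-\log w^*|\,|(m^*)'|=\frac{q\varphi(0)\Lambda}{1+\tau}+R,
\end{equation}
where, with $\eta=\tau^{-1/2}$,
\begin{equation}\label{e:R}
R=\int U'm=\int\ell'\,(m*\varphi_\sigma-m*\varphi_\eta).
\end{equation}
\end{lemma}

With a public signal we have $\eta=\sigma$ and $R=0$: silent firms are priced correctly on average. Both terms on the left of \eqref{e:identity} are then at most of order $\sigma^2$. With informed traders $R$ need not be zero, but we show that it vanishes in the limit.

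\begin{proposition}[the limit of all equilibria]\label{p:limit}
Fix $p$ and $\nu$, and let $d_\sigma$ be any equilibrium for each $\sigma$. For every $\delta>0$ and every bounded interval $J$,
\[
\lim_{\sigma\to0}\ \int_J\left|\frac1{\delta\sigma}\int_v^{v+\delta\sigma}d_\sigma(x)\,dx-d^*(v)\right|dv=0 .
\]
\end{proposition}

The limit does not depend on the equilibrium selected, or on which of the two markets we consider. On the band $(-T,0)$ it lies strictly between zero and one, although every equilibrium is pure. Disclosure and silence must therefore alternate throughout the band.

\begin{corollary}\label{c:count}
Let $J$ be a nonempty open subinterval of $(-T,0)$, and let $N_\sigma$ be the number of disclosure intervals of $d_\sigma$ that meet $J$. As $\sigma\to0$, we have $\sigma N_\sigma\to\infty$, while $\sigma^2N_\sigma$ stays bounded.
\end{corollary}

We can also compare the amount of disclosure with its classical level, which is $\Phi(B)$.

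\begin{corollary}\label{c:more}
As $\sigma\to0$, the probability that an informed manager discloses converges to
\[
D=\frac1p\left[\Phi(T)-q\left(\frac12+\varphi(0)T\right)\right],
\]
and $D>\Phi(B)$ for every $p\in(0,1)$.
\end{corollary}

This is the opposite of the effect of a truth-or-noise signal, which \cite{lmw} find to discourage disclosure made ahead of the news.

\begin{example}
Let $p=1/2$ and $\nu=0$. Then $B\approx0.276$, and without outside information an informed manager discloses with probability about $0.61$. The equilibrium is a unique cutoff whenever $\sigma^{-2}\le3$. As $\sigma\to0$, news in the band from about $-1.18$ to $0$ is disclosed with local frequency $2-e^{v^2/2}$, and the probability of disclosure tends to about $0.79$. \qed
\end{example}

\section{Conclusion}\label{s:conclusion}

This paper has described voluntary disclosure in the range where outside information destroys the cutoff equilibrium. An equilibrium continues to exist, and it consists of alternating intervals of disclosure and silence. When outside information is precise, the alternation is very fine and the aggregate prediction is simple. Good news is disclosed, very bad news is withheld, and the frequency of disclosure rises continuously in between, so as to keep the density of silent firms flat.

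Three questions remain open. We have not found the exact boundary between the two regimes of Proposition \ref{p:frontier}. In the second regime we have proved uniqueness only in the limit. Finally, Corollary \ref{c:count} leaves a gap between its two bounds on the number of intervals.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{Proofs}

Throughout, let $r=\alpha\sigma/\rho$. The definitions give $\rho^2=1-\alpha=\alpha/\tau$ and
\begin{equation}\label{e:r}
r^2=\frac{(1+\nu\sigma)^2}{1+\nu\sigma+\sigma^2}\le1+\nu^2,\qquad \tau B=rI,\qquad I^2\le\tau(1+\tau)B^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:gain}]
Completing the square in \eqref{e:price} shows that $P(s)$ is the mean of the density $w(v)\varphi_\rho(v-\alpha s)/W(\alpha s)$. Hence
\begin{equation}\label{e:mean}
\frac{P(s)-\alpha s}{\rho}=\frac{\E[\xi\,w(\alpha s+\rho\xi)]}{W(\alpha s)}=\frac{\rho W'(\alpha s)}{W(\alpha s)} .
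\end{equation}
This gives $P(s)=\alpha s+\ell'(s)/\tau$. Taking expectations, $\Gamma(v)=-\rho^2v+L'(v)/\tau=U'(v)/\tau$.

Since $w=q+p(1-d)$, equation \eqref{e:B} implies, for either sign,
\[
\E[(\pm\xi-B)\,w(\alpha s+\rho\xi)]\le-qB+p\psi(B)=0 .
\]
With \eqref{e:mean}, this is the first bound in \eqref{e:bound}. The second follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist}]
The set $\mathcal D$ of strategies is a convex subset of $L^\infty(\R)$. It is compact and metrizable in the weak$^*$ topology. If $d_n\to d$ in $\mathcal D$, the price functions converge pointwise by \eqref{e:price}. By \eqref{e:bound} and dominated convergence, $\Gamma_{d_n}\varphi\to\Gamma_d\varphi$ in $L^1$. The map $(\hat d,d)\mapsto\int\hat d\,\Gamma_d\,\varphi$ is therefore jointly continuous, and it is linear in $\hat d$.

Its minimizers in $\hat d$ define a correspondence from $\mathcal D$ to itself with nonempty convex values and a closed graph. On a compact convex subset of a locally convex Hausdorff space, such a correspondence has a fixed point \citep{glicksberg}. After a change on a null set, this fixed point is an equilibrium.

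By \eqref{e:bound}, $\Gamma>0$ below $-B/\rho$ and $\Gamma<0$ above $B/\rho$. The function $L$ is the convolution of a bounded function with a Gaussian density, so it extends to an entire function, and so does $\Gamma$. Since $\Gamma$ is not identically zero, it has finitely many zeros in $[-B/\rho,B/\rho]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:frontier}]
\textit{Step 1: there is at most one cutoff equilibrium.} Define
\[
h(z)=\frac{p\varphi(z)}{q+p\bar\Phi(z)},\qquad \bar h(y)=\E\,h(y+r\xi).
\]
For the cutoff $t$, equation \eqref{e:mean} gives $P(s)=\alpha s-\rho h((\alpha s-t)/\rho)$. Thus $0<h\le B$ by \eqref{e:bound}, and
\begin{equation}\label{e:cut}
\Gamma(v)=-\rho^2v-\rho\,\bar h\!\left(\frac{\alpha v-t}{\rho}\right).
\end{equation}
A cutoff equilibrium requires $\Gamma(t)=0$. In terms of $b=-\rho t$, this reads $\bar h(b)=b$, so that $0<b\le B$.

Now $z-h(z)$ is the mean of the density proportional to $(q+p\mathbf 1_{x<0})\varphi(x-z)$. Its derivative in $z$ is the variance of that density. Hence $k(z)=h(z)-z$ is strictly decreasing, and so is $\bar h(y)-y=\E\,k(y+r\xi)$. There is thus at most one $b$.

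\textit{Step 2: part (a).} By Proposition \ref{p:exist} and Step 1, it suffices to show that $\Gamma$ has only one zero in any equilibrium. Differentiating the Gaussian kernel, with $s=v+\sigma\xi$, gives
\[
\Gamma'(v)=-\rho^2+\sigma^{-1}\E[\xi\,(P(s)-\alpha s)]\le-\rho^2\,(1-I\,\E|\xi|).
\]
This is negative if $I\le1$.

Suppose next that $1<I^2\le c\log(2+B)$, where $c\le1/20$. Then $B>e^{1/c}-2$, so $B$ is as large as we wish when $c$ is small. Let $a$ be the smallest zero of $\Gamma$. Then $|a|\le B/\rho$, and $w=1$ on $(-\infty,a)$. Put
\[
s=a+\sigma\xi,\qquad z=\frac{\alpha s-a}{\rho}=-\rho a+r\xi,\qquad Y=\frac{P(s)-a}{\rho}.
\]
The indifference of type $a$ says that $\E Y=0$.

Because $w=1$ below $a$, we have $W(\alpha s)\ge\bar\Phi(z)$. By \eqref{e:mean}, $Y-z$ is then the mean of a density bounded above by $\varphi/\bar\Phi(z)$. Using $\pm x\le z+(\pm x-z)^+$ and the standard bound on the normal hazard rate, we obtain
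\begin{equation}\label{e:hazard}
|Y-z|\le z+\frac{\psi(z)}{\bar\Phi(z)}=\frac{\varphi(z)}{\bar\Phi(z)}\le1+z^+ .
\end{equation}
If $a>0$, this gives $0=\E Y\le-\rho a+1+r$. So $\rho a\le1+r$ in all cases, and $z^-\le1+r+r|\xi|$. By \eqref{e:hazard} again, $Y^-\le1+z^-$. Since $\E Y=0$,
\[
\E|Y|=2\,\E Y^-\le4(1+r).
\]
On the other hand, \eqref{e:bound} gives $|Y|\le2B+r|\xi|$, and hence $Y^2\le2B|Y|+\frac12Y^2+\frac12r^2\xi^2$. Therefore
\[
\E Y^2\le16(1+r)B+r^2\le K^2B,
\]
where, by \eqref{e:r}, $K$ depends only on $\nu$.

Take $v\in[a,B/\rho]$ and let $\lambda=(v-a)/\sigma\in[0,2I]$. A Gaussian change of measure gives
\[
\Gamma(v)+v=a+\rho\,\E\big[Ye^{\lambda\xi-\lambda^2/2}\big].
\]
We differentiate and apply the Cauchy--Schwarz inequality. Since $\E[(\xi-\lambda)^2e^{2\lambda\xi-\lambda^2}]=(1+\lambda^2)e^{\lambda^2}\le e^{2\lambda^2}$ and $\rho/\sigma\le I/B$,
\[
\Gamma'(v)+1=\frac\rho\sigma\,\E\big[Y(\xi-\lambda)e^{\lambda\xi-\lambda^2/2}\big]
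\le\frac{KIe^{4I^2}}{\sqrt B}\le\frac{Ke^{5I^2}}{\sqrt B}\le\frac{K(2+B)^{1/4}}{\sqrt B}.
\]
The last expression is less than one if $c$ is small enough. So $\Gamma$ is strictly decreasing on $[a,B/\rho]$, and this interval contains all its zeros.

\textit{Step 3: part (b) for large $B$.} Suppose that $t$ is an equilibrium cutoff. Since $t<0$, type $t/2$ discloses, so $\Gamma(t/2)\le0$. By \eqref{e:cut}, $\Gamma(t/2)=\rho\,[b/2-\bar h(b+\tau b/2)]$. We thus reach a contradiction if we show that
\begin{equation}\label{e:goal}
\bar h(b+\tau b/2)<b/2 .
\end{equation}
In this step we assume $B\ge B_0$, where $B_0$ is large and depends only on $\nu$.

We first bound $b$ from below. Differentiation gives $k'=hk-1$, and \eqref{e:B} gives $k(B)=0$. To the left of $B$ we have $k\ge0$ and hence $k'\ge-1$, so $k(B-x)\le x$ for $x\ge0$. It follows that $k'(B-x)\le Bx-1$, and integrating yields $k(B-1/B)\ge1/(2B)$. Let $\gamma=\sqrt{6\log B}$ and $y_0=B-1/B-r\gamma$. Since $k$ is decreasing and $k(z)\ge-z$,
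\[
\bar h(y_0)-y_0\ge\frac{\Phi(\gamma)}{2B}-\E\big[(B+r\xi)\mathbf 1_{\xi>\gamma}\big]\ge\frac1{4B}-\frac{B+r}{B^3}>0 .
\]
By Step 1, $b>y_0\ge B/2$.

Next we bound the tail of $h$. We have $\psi(B)=\varphi(B)\int_0^\infty xe^{-Bx-x^2/2}dx$. Keeping only $x\le1/(1+B)$ gives $\psi(B)\ge\varphi(B)/[6(1+B)^2]$. As $p/q=B/\psi(B)$,
\[
h(B+x)\le\frac pq\,\varphi(B+x)\le6B(1+B)^2e^{-Bx}\le1\qquad\text{for }x\ge\frac{4\log B}{B}.
\]
Consequently, whenever $y\ge B+4(\log B)/B+r$,
\[
\bar h(y)\le1+B\,\Phi(-1)<B/4<b/2 .
\]
Because $b+\tau b/2\ge y_0+\tau B/4$, inequality \eqref{e:goal} holds provided that
\[
\frac{\tau B}{8}\ge r(\gamma+1)\qquad\text{and}\qquad\frac{\tau B}8\ge\frac{5\log B}{B}.
\]
By \eqref{e:r}, $\tau B=rI$ and $\tau B^2\ge\min\{I^2/2,B^2\}$. Both conditions therefore follow from $I^2\ge C\log(2+B)$ when $C$ and $B_0$ are large.

\textit{Step 4: part (b) for $B\le B_0$.} Here $c_1,c_2,c_3,y_1$ denote positive constants that depend only on $\nu$. We have $p\varphi\le h\le(p/q)\varphi$, with $p=B/(B+\psi(B))$ and $p/q=B/\psi(B)$. Hence
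\[
c_1B\,\varphi_{\sqrt{1+r^2}}\le\bar h\le c_2B\,\varphi_{\sqrt{1+r^2}} .
\]
Since $b=\bar h(b)\in(0,B_0]$ and $r$ is bounded, the lower bound gives $b\ge c_3B$. The upper bound then gives $\bar h(y)<b/2$ for all $y\ge y_1$. By \eqref{e:r}, $I^2\le B_0\tau B+(\tau B)^2$. So, if $C$ is large, $\tau b/2\ge c_3\tau B/2\ge y_1$, and \eqref{e:goal} holds again.

The last claim in (b) follows from Proposition \ref{p:exist}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:identity}]
Let $g=m*\varphi_\eta$ and $\tilde g=m*\varphi_\sigma$. Completing the square gives $g(s)=\varphi_{1/\sqrt\alpha}(s)W(\alpha s)$. Hence $(\log g)'(s)=\ell'(s)-\alpha s$ and $U'=(\log g)'*\varphi_\sigma$. Since $\int(\log g)'g=\int g'=0$, and since $g$ and $\tilde g$ have the same first moment,
\[
\int U'm=\int(\log g)'\,(\tilde g-g)=\int\ell'\,(\tilde g-g).
\]
This is \eqref{e:R}.

In equilibrium, $m=\varphi$ where $U'>0$ and $m=q\varphi$ where $U'<0$. For every function $\hat m$ with $q\varphi\le\hat m\le\varphi$, it follows that
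\begin{equation}\label{e:test}
\int|U'|\,|m-\hat m|=\int U'(m-\hat m)=R-\int U'\hat m .
\end{equation}
We take $\hat m=m^*$ and integrate by parts, so that $-\int U'm^*=\int U\,(m^*)'$. Up to an additive constant,
\[
U=(L-\log w^*)+\log m^*+\tfrac12\rho^2v^2 .
\]
Against $(m^*)'$, the constant and $\log m^*$ integrate to zero. The last term contributes $-\rho^2\int v\,m^*(v)\,dv=\rho^2q\varphi(0)\Lambda$.

It remains to consider the first term. On $(-\infty,-T)$ we have $(m^*)'>0$ and $L\le0=\log w^*$. On $(-T,0)$ we have $(m^*)'=0$. On $(0,\infty)$ we have $(m^*)'<0$ and $L\ge-\Lambda=\log w^*$. The first term thus contributes $-\int|L-\log w^*|\,|(m^*)'|$, which proves \eqref{e:identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
All limits are taken as $\sigma\to0$, and constants may depend on $p$ and $\nu$. Note that $\alpha\to1$ and $\rho/\sigma\to1$. For $\chi\in L^1(\R)$ write $\chi_\sigma(x)=\chi(x/\sigma)/\sigma$. We begin with a lemma that lets us undo Gaussian smoothing.

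\begin{lemma}\label{l:wiener}
Let the functions $u_\sigma$ be uniformly bounded, and suppose that $\varphi_\sigma*u_\sigma\to0$ in $\loc$. Then $\chi_\sigma*u_\sigma\to0$ in $\loc$ for every $\chi\in L^1(\R)$.
\end{lemma}

\begin{proof}
The claim is immediate if $\chi$ is a finite linear combination of translates of $\varphi$. Such combinations are dense in $L^1(\R)$ by the theorem of \cite{wiener}, because the Fourier transform of $\varphi$ has no zeros. Finally, replacing $\chi$ by $\tilde\chi$ changes $\chi_\sigma*u_\sigma$ by at most $\|\chi-\tilde\chi\|_1\sup|u_\sigma|$ at every point.
\end{proof}

\textit{Step 1: $R\to0$.} We have $W\ge q$, $|W'|\le1/\rho$ and $|W''|\le2/\rho^2$. So $u=\sigma\ell'$ and $\sigma u'$ are uniformly bounded.

Since $\sigma^2/\eta^2=1+\nu\sigma$, we have $0\le\sigma-\eta\le\nu\sigma^2/2$. For $\lambda\in[\sigma/2,\sigma]$, the derivative of $\varphi_\lambda$ with respect to $\lambda$ is bounded in absolute value by a constant times $\varphi_{2\sigma}/\sigma$. Hence, for small $\sigma$, there is a constant $K$ such that $|\varphi_\sigma-\varphi_\eta|\le K\sigma\varphi_{2\sigma}$. Using \eqref{e:R} and $m*\varphi_{2\sigma}\le\varphi*\varphi_{2\sigma}\le2\varphi_2$, we get
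\begin{equation}\label{e:Rbound}
|R|\le2K\int|u|\,\varphi_2 .
\end{equation}
In particular, $R$ is bounded. Now apply \eqref{e:test} with $\hat m=(1-p/2)\varphi$. This gives
\[
\frac p2\int|U'|\,\varphi=R-\Big(1-\frac p2\Big)\int vL(v)\varphi(v)\,dv\le|R|+\Lambda .
\]
So $L'$ is bounded in $\loc$, and $\varphi_\sigma*u=\sigma L'\to0$ in $\loc$.

Apply Lemma \ref{l:wiener} with $\chi=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}$. Since $|u-\chi_\sigma*u|\le\varepsilon\sup|\sigma u'|$ and $\varepsilon>0$ is arbitrary, $u\to0$ in $\loc$. As $u$ is bounded, \eqref{e:Rbound} gives $R\to0$.

\textit{Step 2: $L\to\log w^*$ in $\loc$.} By Step 1, both integrals in \eqref{e:identity} tend to zero. The second one shows that $L\to\log w^*$ locally in measure outside $[-T,0]$.

Take $-T<x<v<y<0$. Almost everywhere, $m$ equals either $\varphi$ or $q\varphi$. So $|m-m^*|$ is bounded away from zero on $[x,y]$, and the first integral gives $\int_x^y|U'|\to0$. Moreover, $U(x)\le-\alpha x^2/2$ and $U(y)\ge-\Lambda-y^2/2$. Therefore
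\[
-\Lambda-\frac{y^2}2\le\liminf U(v)\le\limsup U(v)\le-\frac{x^2}2 .
\]
Letting $x\downarrow-T$ and $y\uparrow0$ shows that $U(v)\to-\Lambda$. That is, $L(v)\to v^2/2-\Lambda=\log w^*(v)$. Since $L$ is bounded, the claim follows.

\textit{Step 3: from $L$ to the strategy.} With $\chi=\mathbf 1_{[0,\infty)}-\Phi$, integration by parts gives $\ell-L=\chi_\sigma*u$. This tends to zero in $\loc$ by Lemma \ref{l:wiener}. Hence $e^{\ell}\to w^*$ in $\loc$. Since $e^{\ell(s)}=W(\alpha s)$, $\alpha\to1$ and $w^*$ is continuous, we also have $W\to w^*$ in $\loc$.

Recall that $W=w*\varphi_\rho$ and note that $\|\varphi_\rho-\varphi_\sigma\|_1\to0$. As $w^*$ is uniformly continuous, it follows that $\varphi_\sigma*(w-w^*)\to0$ in $\loc$. We now apply Lemma \ref{l:wiener} to $d_\sigma-d^*=(w^*-w)/p$ with $\chi=\delta^{-1}\mathbf 1_{[-\delta,0]}$. Because $\chi_\sigma*d^*\to d^*$ uniformly, this is the assertion of the proposition.
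\end{proof}

\begin{proof}[Proof of Corollary \ref{c:count}]
Fix $\delta>0$. The strategy $d_\sigma$ switches between zero and one at most $2N_\sigma$ times in $J$. Its average over $[v,v+\delta\sigma]$ is therefore zero or one for all $v\in J$ outside a set of measure at most $(2N_\sigma+1)\delta\sigma$. These averages converge in measure to $d^*$, and $0<d^*<1$ on $J$. Hence $\liminf\,(2N_\sigma+1)\delta\sigma\ge|J|$. As $\delta$ is arbitrary, $\sigma N_\sigma\to\infty$.

For the upper bound, note that $N_\sigma$ exceeds the number of zeros of $U'$ in $J$ by at most one. Let $X=2\sqrt{\Lambda+1}$. When $\alpha\ge1/2$ we have $U(0)-U(X)\ge1$, so $|U'(x_0)|\ge1/X$ for some $x_0\in[0,X]$. The disc of radius $A=X+T$ about $x_0$ contains $J$. By Lemma \ref{l:gain}, $|\ell'|\le rB/\sigma$, so the entire function $L'=\ell'*\varphi_\sigma$ satisfies
\[
|L'(x+iy)|\le\frac{rB}\sigma\,e^{y^2/(2\sigma^2)} .
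\]
If $M$ is the maximum of $|U'|$ on the disc of radius $2A$ about $x_0$, then $\log M=O(\sigma^{-2})$. By Jensen's formula, $U'$ has at most $\log(MX)/\log2=O(\sigma^{-2})$ zeros in the disc of radius $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:more}]
Replacing $d_\sigma$ by its local average changes $\int d_\sigma\varphi$ by $O(\sigma)$. Proposition \ref{p:limit} thus gives $\int d_\sigma\varphi\to\int d^*\varphi=(1-\int m^*)/p$. This equals $D$, because $\int m^*=\bar\Phi(T)+q\varphi(0)T+q/2$.

Since $q=e^{-T^2/2}$, we can write
\[
\frac pq(1-D)=F(T),\qquad\text{where } F(x)=\bar\Phi(x)e^{x^2/2}+\varphi(0)x-\frac12 .
\]
Here $F(0)=0$, and $F'(x)=x\bar\Phi(x)e^{x^2/2}<x/2$ for $x>0$. So $F(T)<T^2/4=\Lambda/2$.

On the other hand, $\psi(-B)=\psi(B)+B$, so \eqref{e:B} gives $\psi(-B)/\psi(B)=1/q$. The function $\psi$ is log-concave, which means that $-(\log\psi)'=\bar\Phi/\psi$ is increasing. Hence
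\[
\Lambda=\int_{-B}^{B}\frac{\bar\Phi(z)}{\psi(z)}\,dz\le\frac{2B\,\bar\Phi(B)}{\psi(B)}=\frac{2p}{q}\,\bar\Phi(B).
\]
Together, the two bounds give $1-D<\bar\Phi(B)$.
\end{proof}

\end{document}
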